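\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\HH{{\mathbf H}}
\def\F{{\mathbf F}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Gg{{\mathcal G}}
\def\Rr{{\mathcal R}}
\def\Tt{{\mathcal T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cs}{\overline{supp}}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[Rigidity of Hahn fields]{On the rigidity of Hahn fields and the uniqueness of Kaplansky embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J10, 13A18, 13J05}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and $\Phi$ a non-zero subgroup of $\R$, with $[k:k^p]$ and $(\Phi:p\Phi)$ finite. We determine the automorphisms of the field $k((t^\Phi))$ of Hahn series whenever Kaplansky's condition $(A)$ fails. Each is uniquely the product of a graded automorphism, a substitution, and a \emph{resummation}, which changes coefficients only at accumulation points of the support. Non-trivial resummations exist if $k$ is algebraically closed and $\Phi$ is not cyclic.

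For $k$ perfect and $\Phi$ of any finite rank, we deduce that all automorphisms of the valued field commute with infinite sums if and only if $\Phi$ has a least positive element or $k$ has a finite extension of degree divisible by $p$. We also settle Teissier's problem on the uniqueness of the rank one Hahn embeddings of complete noetherian local domains of characteristic $p$. Uniqueness for all such rings holds up to inner automorphisms exactly when $\Phi$ is cyclic, and up to all automorphisms exactly when $\Phi$ is cyclic or $p$-divisible.
\end{abstract}
\maketitle

\section{Introduction}

Krull asked to what extent a maximal valued field is determined by its residue field $k$ and its value group $\Phi$. In characteristic $p$, Kaplansky's answer \cite{Ka} requires his condition $(A)$: that $\Phi=p\Phi$ and that $k$ has no finite extension of degree divisible by $p$. Under this condition maximal immediate extensions are unique. As a consequence the Hahn field $k((t^\Phi))$ has a great many automorphisms, and the expansion of an element as a series has no intrinsic meaning. The purpose of this text is to show that when $(A)$ fails the opposite happens: the field structure alone determines the expansions, up to ambiguities which can be listed.

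The question arises in Teissier's paper \cite{T}, which studies embeddings $R\subset k[[t^{\Phi_{\geq0}}]]$ of a complete noetherian local domain, with algebraically closed residue field $k$, inducing a given valuation. The model is the parametrization of a branch. It is unique up to a substitution $t\mapsto tu(t)$, and once one coordinate has been made a monomial the exponents of the others are invariants. Teissier asks how far his embeddings are independent of the choices made, up to inner automorphisms. He also asks what becomes of the condition $\Phi=p\Phi$ for fields of fractions of noetherian rings \cite[\S7, Remarks 3 and 4]{T}. To classify the embeddings one has to know the automorphisms of $k((t^\Phi))$.

Kuhlmann and Serra \cite{KS} describe those automorphisms which commute with infinite sums. Two cases are known to us where this property is automatic. One is that of iterated Laurent series over a perfect field of characteristic $p$ (see \cite{Y}). The other is due to Kedlaya and Poonen \cite{KP}: if $k$ is perfect and has a finite extension of degree divisible by $p$, the $k$-automorphisms of $k((t^\Q))$ are the obvious ones. Neither result applies to an algebraically closed field $k$ and a dense group such as $\Z+\Z\pi$, which is the situation of \cite{T}. There a new kind of automorphism appears.

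We call \emph{resummation} an automorphism which fixes every monomial and keeps the support of each series inside its closure in $\R$. The simplest instance is visible on the series $\zeta=\sum_{i\geq1}t^{1-1/p^i}$. Its conjugates $\zeta+at$, $a\in\F_p$, differ from it only at the point where its exponents accumulate. Assuming that $[k:k^p]$ and $(\Phi:p\Phi)$ are finite, we prove the following.

\begin{itemize}
\item In rank one, condition $(A)$ fails if and only if every automorphism of the field $k((t^\Phi))$ is the product of a graded automorphism, a substitution and a resummation (Theorem \ref{rigid}).
\item For $k$ perfect, non-trivial resummations exist if and only if $\Phi$ is not cyclic and $k$ has no finite extension of degree divisible by $p$ (Proposition \ref{none} and Theorem \ref{exist}).
\item For $k$ perfect and $\Phi$ of finite rank, all automorphisms of the valued field commute with infinite sums if and only if $\Phi$ has a least positive element or $k$ has a finite extension of degree divisible by $p$ (Theorem \ref{strong}).
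\item The embeddings of a complete local domain have a normal form. They are unique up to inner automorphisms, for all rings with a given value group $\Phi\subset\R$, exactly when $\Phi$ is cyclic. They are unique up to all automorphisms exactly when $\Phi$ is cyclic or $\Phi=p\Phi$ (Theorem \ref{unique}).
\end{itemize}

The idea behind the rigidity is this. If the Hahn field is imperfect, infinitely many series can be stored in a single one, and each can be read back by finitely many algebraic operations. An automorphism must therefore respect a condition on infinite families, namely that the union of their supports is well ordered. This leaves very little freedom. That the remaining freedom is real comes from a structure theorem for an algebra of germs of series. This algebra is built on Berarducci's convolution formula \cite{B}, and we analyze it in the manner of Milnor and Moore \cite{MM}.

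\section{Hahn series}\label{hahn}

It is convenient to allow factor sets. Let $\Phi\neq0$ be a totally ordered abelian group. Let $G=\bigoplus_{\gamma\in\Phi}G_\gamma$ be a commutative graded ring of characteristic $p$ in which all $G_\gamma$ are non-zero and all non-zero homogeneous elements are invertible. These elements are called \emph{monomials}, and $k=G_0$ is a field.

The Hahn field $\HH=\HH(G)$ consists of the sums $b=\sum b_\gamma$, $b_\gamma\in G_\gamma$, with well ordered support. It is maximal for the valuation $v(b)=\min\supp b$ (see \cite{Ka}). We write $\ct(b)=b_0$ for the constant term. For $G=k[t^\Phi]$ we get $k((t^\Phi))$.

A family $(b_i)$ is \emph{summable} if the union of the supports is well ordered and each exponent belongs to finitely many of them. By \cite{N}, the products $b_ic_j$ of two summable families form a summable family. So do the monomials in finitely many series of positive value. An additive map is \emph{strongly additive} if it preserves summable families and their sums.

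We say that $k$ is \emph{$p$-closed} if it has no finite extension of degree divisible by $p$. By \cite{W}, this means that every non-zero additive polynomial over $k$ maps $k$ onto itself. Condition $(A)$ says that $k$ is $p$-closed and $\Phi=p\Phi$.

A \emph{graded automorphism} is an automorphism of $G$ which permutes the $G_\gamma$ according to an automorphism of the ordered group $\Phi$. It acts termwise on $\HH$ and is strongly additive.

An endomorphism $\sigma$ of $\HH$ is \emph{tangent to the identity} if $v(\sigma b-b)>v(b)$ for all $b\neq0$. Then $\HH$ is an immediate extension of the maximal field $\sigma(\HH)$, so that $\sigma$ is bijective. These automorphisms form a group $\Tt$. Every automorphism preserving the valuation ring is uniquely of the form $g\sigma$, with $g$ graded and $\sigma\in\Tt$.

\medskip\noindent
\textbf{We assume throughout that $[k:k^p]\,(\Phi:p\Phi)=p^e$ is finite.}
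\medskip

Fix monomials $\tau_1,\dots,\tau_e$ consisting of a $p$-basis of $k$, followed by monomials whose values form a basis of $\Phi/p\Phi$. For each power $q$ of $p$, the $\tau^a$ with $a\in\{0,\dots,q-1\}^e$ form a basis of $G$ over $G^q$. Hence every series has a unique decomposition
$$b=\sum_a\pi_{q,a}(b),\qquad \pi_{q,a}(b)=\tau^a\,b_{q,a}^{\,q},\quad b_{q,a}\in\HH .$$
It is computed term by term, so that
\begin{equation}\label{supp}
\supp b=\bigcup_a\supp\pi_{q,a}(b).
\end{equation}

For $n\in\N^e$ and $q>\max n_i$, set $\Theta_n=\sum_a\binom an\pi_{q,a}$. This does not depend on $q$, because $\binom an$ modulo $p$ depends only on $a$ modulo $q$. Vandermonde's identity gives $\Theta_n(bc)=\sum_{i+j=n}\Theta_i(b)\Theta_j(c)$.

\begin{definition}
Let $u=(u_1,\dots,u_e)$ with $v(u_i-1)>0$. The \emph{substitution} $\theta_u$ is the map
$$\theta_u(b)=\sum_{n\in\N^e}(u-1)^n\,\Theta_n(b).$$
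An element of $\Tt$ is \emph{normalized} if it fixes $\tau_1,\dots,\tau_e$.
\end{definition}

Since $\supp\Theta_n(b)\subset\supp b$, the map $\theta_u$ is well defined and strongly additive. It belongs to $\Tt$ and sends $\tau_i$ to $\tau_iu_i$. If $k$ is perfect and $G=k[t^\Phi]$, it multiplies $t^\gamma$ by $u^{a(\gamma)}$, where $a(\gamma)\in\Z_p^e$ denotes the coordinates of $\gamma$ in $\varprojlim\Phi/p^n\Phi$.

Every element of $\Tt$ is uniquely of the form $\theta_u\rho$ with $\rho$ normalized. By the uniqueness of the decomposition above, \emph{a normalized automorphism commutes with the maps $\pi_{q,a}$ and $b\mapsto b_{q,a}$}.

Everything will rest on the following property of an automorphism $\sigma$.

\medskip\noindent
$(W)$\quad\emph{For every summable family $(b_i)$, the set $\bigcup_i\supp\sigma b_i$ is well ordered.}
\medskip

If $(W)$ fails, there are a summable sequence $(b_j)_{j\geq0}$ and a strictly decreasing sequence of exponents $\delta_j\in\supp\sigma b_j$.

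\section{The constant term and its applications}

In this section $k$ is perfect and $\Phi$ has any rank. The use of the constant term as an invariant goes back to \cite{KP}, for $\Phi=\Q$. For general $\Phi$ it has to be viewed as a residue. We set
$$\lambda(b)=b_{p,0},\qquad \wp k=\{c^p-c\mid c\in k\}.$$
Thus $\lambda(b^pc)=b\lambda(c)$ and $\ct(\lambda b)=\ct(b)^{1/p}$.

\begin{lemma}\label{res}
For $\sigma\in\Tt$ there is $J\in\HH^*$ such that $\ct(J\sigma b)\equiv\ct(b)$ modulo $\wp k$ for all $b\in\HH$.
\end{lemma}

\begin{proof}
We first show that a series $b$ without constant term belongs to $(1-\lambda)\HH$. If its support is positive, it is the image of $-\sum_{n\geq1}b^{p^n}$.

If its support is negative, it is the image of $\sum_{n\geq0}\lambda^nb$, and we must check that this family is summable. Consider a sequence of exponents $\gamma_j/p^{n_j}$ with $\gamma_j\in\supp b$. It has a subsequence along which $\gamma_j$ and $n_j$ are non-decreasing, and then $\gamma_j/p^{n_j}$ is non-decreasing. Moreover, for $\gamma<0$ only finitely many $p^n\gamma$ lie in $\supp b$.

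Now let $\omega=d\log\tau_1\wedge\dots\wedge d\log\tau_e$, which is a basis of $\Omega^e_{\HH}$. The Cartier operator $C$ on $\Omega^e_\HH$ commutes with all automorphisms and satisfies $C(b\omega)=\lambda(b)\omega$. For $e=0$ it is the inverse of the Frobenius map.

Write $\sigma\tau_i=\tau_iu_i$ and $\sigma\omega=J\omega$. Then $J=\det(\delta_{ij}+\partial_j(u_i)/u_i)$, where the derivations $\partial_j=\tau_j\partial/\partial\tau_j$ do not enlarge supports. So $v(J-1)>0$. Let $c=\ct(b)$. The form $(b-c)\omega$ is in the image of $1-C$, and hence so is $J(\sigma b-\sigma c)\omega$. Therefore $\ct(J\sigma b)\equiv\ct(J\sigma c)=c$.
\end{proof}

\begin{proposition}\label{dual}
If $k$ is perfect and not $p$-closed, every $\sigma\in\Tt$ fixes $k$ and is strongly additive.
\end{proposition}

\begin{proof}
Some finite extension $k'$ of $k$ has a cyclic extension of degree $p$, so that $k'\neq\wp k'$. By Hensel's lemma $\sigma$ extends to an automorphism of $k'\otimes_k\HH=\HH(k'\otimes_kG)$ which is tangent to the identity. We may thus assume that $k\neq\wp k$.

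For $h\in\HH$, let $\ell_h(b)$ be the class of $\ct(h\,\sigma b)$ in $k/\wp k$. By Lemma \ref{res} it is also the class of $\ct(\sigma^{-1}(h/J)\,b)$. So $\ell_h$ vanishes on almost all members of a summable family, and commutes with its sum.

\emph{Property $(W)$ holds.} Otherwise, take $b_j,\delta_j$ as at the end of section \ref{hahn}. Choose monomials $h_j$ of value $-\delta_j$ with $\ell_{h_j}(b_j)\neq0$. After passing to a subsequence, $\ell_{h_j}(b_i)=0$ for $i>j$. We can then choose successively $\varepsilon_j\in\{0,1\}$ so that $B=\sum\varepsilon_jb_j$ satisfies $\ell_{h_j}(B)\neq0$ for all $j$. The support of $\sigma B$ contains all the $\delta_j$, which is absurd.

\emph{The field $k$ is fixed.} Suppose that $v(\sigma c-c)=\epsilon<\infty$ for some $c\in k$. For $c_j=c^{1/p^j}$ we have $v(\sigma c_j-c_j)=\epsilon/p^j$. Let $n_j$ be a monomial of value $-\epsilon/p^{j+1}$. The $n_j$ and $c_jn_j$ together form a summable family. But $\sigma(c_jn_j)-c_j\sigma(n_j)$ has value $(p-1)\epsilon/p^{j+1}$, and these values contradict $(W)$.

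Finally, let $(b_i)$ be summable. Suppose that $\delta\in\supp\sigma b_i$ for infinitely many $i$, and let $h$ be a monomial of value $-\delta$. We can then find $c_i\in k$ with $\ell_h(c_ib_i)\neq0$ for all these $i$, which is impossible. So $(\sigma b_i)$ is summable. The difference $d=\sigma(\sum b_i)-\sum\sigma b_i$ satisfies $\ct(hd)\in\wp k$ for all $h$. Hence $d=0$.
\end{proof}

\section{The rigidity Theorem for Hahn fields of rank one}

In this section and the next, $\Phi\subset\R$. Thus $\Phi$ is cyclic or dense. The closure $\cs b$ of $\supp b$ in $\R$ is again well ordered, and its isolated points are dense in it.

\begin{definition}
A \emph{resummation} is an endomorphism $\rho$ of $\HH$ which fixes all monomials and satisfies $\supp\rho b\subset\cs b$ for all $b$.
\end{definition}

A resummation is tangent to the identity and does not change the term of $b$ at an isolated point of $\cs b$. Hence $\cs\rho b=\cs b$, and the resummations form a subgroup $\Rr$ of $\Tt$. The only strongly additive resummation is the identity.

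For $\sigma\in\Tt$ and a monomial $m$ we write $w(m)=v(\sigma m/m-1)>0$. We have $w(m^{-1})=w(m)$ and $w(m^p)=pw(m)$. Also $w(mm')\geq\min(w(m),w(m'))$, with equality if $w(m)\neq w(m')$. If $w(m)$ is finite, then $v(m)+w(m)\in\supp\sigma m$.

\begin{proposition}\label{Wres}
A normalized automorphism $\sigma$ satisfying $(W)$ is a resummation.
\end{proposition}

\begin{proof}
\emph{Monomials are fixed.} Suppose that $w(m)=\epsilon<\infty$. The non-zero $m_{q,a}$ are monomials, and their values are bounded independently of $q$. Applying (\ref{supp}) to $\sigma m-m$, we see that for each $q$ one of them satisfies $w(m_{q,a})=\epsilon/q$. In particular $\Phi$ is dense.

Let $\eta>0$. A suitable quotient of two of these monomials is a monomial $n$ with $0\leq v(n)<\eta/2$ and $w(n)<\eta$. Let $n'$ be any monomial with $0<v(n')<\eta/2$. Then one of $n'$ and $nn'$ has $0<v<\eta$ and $w<\eta$.

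We can therefore choose monomials $n_j$ of positive value such that
$$v(n_{j+1})+w(n_{j+1})<w(n_j)<\infty .$$
The products $m_j=n_1\cdots n_j$ form a summable family, and $w(m_j)=w(n_j)$. The exponents $v(m_j)+w(m_j)$ decrease strictly, which contradicts $(W)$.

\emph{Supports.} Suppose that $\delta\in\supp\sigma b$ and $\delta\notin\cs b$. Multiplying by a monomial, we may assume that $\delta=0$. We may also discard the part of $b$ with positive exponents. Then $\supp b\subset[-D,-\epsilon]$ for some $D,\epsilon>0$. The series $b$ is not a finite sum of monomials, so $\Phi$ is dense.

By (\ref{supp}), for $q=p^j$ there is an $a$ such that $0\in\supp\pi_{q,a}(\sigma b)$. This forces $v(\tau^a)\in q\Phi$, and hence $v(\tau^a)=0$. So $b_j=b_{q,a}$ has support in $[-D/p^j,-\epsilon/p^j]$, and $0\in\supp\sigma b_j$.

Choose monomials $n_j$ whose values decrease strictly, with $0<v(n_j)<\epsilon/2p^j$. The support of $n_jb_j$ lies in $[-D/p^j,0)$, so the family $(n_jb_j)$ is summable. But $v(n_j)\in\supp\sigma(n_jb_j)$, which contradicts $(W)$.
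\end{proof}

\begin{proposition}\label{imperf}
If $e\geq1$, every normalized automorphism $\sigma$ satisfies $(W)$.
\end{proposition}

\begin{proof}
If $\Phi$ is cyclic this follows from $v\circ\sigma=v$. So let $\Phi$ be dense.

Call a summable sequence $(c_j)_{j\geq0}$ \emph{separated} if each $c_j$ lies in the image of some $\pi_{p^{j+1},a(j)}$, where the first coordinate of $a(j)$ is $p^j$. Comparing first coordinates, we see that $\pi_{p^{j+1},a(j)}(c_i)=0$ for $i\neq j$. Hence the sum $B=\sum c_i$ satisfies $\pi_{p^{j+1},a(j)}(B)=c_j$. Since $\sigma$ commutes with these projections, (\ref{supp}) gives $\supp\sigma c_j\subset\supp\sigma B$. Thus \emph{$(W)$ holds for separated sequences}.

Assume that $(W)$ fails, and take $b_j,\delta_j$ as at the end of section \ref{hahn}. By (\ref{supp}) we may replace $b_j$ by one of its components $\pi_{p^{j+1},a}(b_j)$, where $a$ depends on $j$.

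If $k$ is imperfect, then $\tau_1\in k$. The sequence $(\tau_1^{p^j-a_1}b_j)$ is separated, and the images of its terms have the same supports as the $\sigma b_j$. This is a contradiction.

Let $k$ be perfect. We first show that $\sigma$ fixes all monomials. Suppose that $w(m)=\epsilon<\infty$. For every $q$ we can write $m=\tau^am'^q$ with $m'$ a monomial, and then $w(m')=\epsilon/q$. So $\epsilon\in\bigcap_qq\Phi$. Since $v(\tau_1)\notin p\Phi$, the numbers $\epsilon$ and $v(\tau_1)$ are rationally independent.

Raising a monomial of value $\epsilon$ to a large power of $p$, we get a monomial $n$ with $w(n)\geq\epsilon$ such that $\Z v(\tau_1)+\Z v(n)$ is dense in $\R$. Let $m_j'$ be a monomial with $w(m'_j)=\epsilon/p^{2j+1}$, and consider
$$m_j=\tau_1^{p^j}\,\bigl(m'_j\,\tau_1^{r_j}n^{s_j}\bigr)^{p^{j+1}},\qquad r_j,s_j\in\Z .$$
Then $w(m_j)=\epsilon/p^j$. We can choose $r_j,s_j$ so that the $v(m_j)$ increase strictly and satisfy $-\epsilon/2p^j<v(m_j)<0$. The sequence $(m_j)$ is separated, and the exponents $v(m_j)+w(m_j)$ decrease strictly. This contradiction shows that all monomials are fixed.

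We return to the $b_j$. The values of the monomials $n_j$ such that $n_jb_j\in\tau_1^{p^j}\HH^{p^{j+1}}$ are dense in $\R$. We can choose them so that $v(n_j)$ increases strictly while $\delta_j+v(n_j)$ still decreases strictly. Then $(n_jb_j)$ is separated and $\delta_j+v(n_j)\in\supp\sigma(n_jb_j)$, which is again a contradiction.
\end{proof}

\begin{theorem}[Rigidity of Hahn fields]\label{rigid}
Let $\Phi\subset\R$. If condition $(A)$ fails, every automorphism of the field $\HH$ is uniquely of the form
$$g\circ\theta_u\circ\rho,$$
with $g$ a graded automorphism, $\theta_u$ a substitution and $\rho$ a resummation. If $(A)$ holds, some automorphisms are not of this form.
\end{theorem}

\begin{proof}
If $(A)$ fails, $\HH$ is not separably closed. By F.\,K.~Schmidt's theorem \cite[\S4.4]{EP} it has only one henselian valuation ring of rank one, which every automorphism therefore preserves. So an automorphism is uniquely of the form $g\theta_u\rho$ with $\rho$ normalized.

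Now $\rho$ satisfies $(W)$. For $e\geq1$ this is Proposition \ref{imperf}. For $e=0$ the field $k$ is perfect and not $p$-closed, and Proposition \ref{dual} applies. By Proposition \ref{Wres}, $\rho$ is a resummation.

If $(A)$ holds, then $e=0$, and every product $g\rho$ sends monomials to monomials. The group of units with residue $1$ is divisible, so there is a non-trivial homomorphism $u$ from $\Phi$ to this group. The map $m\mapsto m\,u(v(m))$ on monomials extends to an embedding of the field of fractions of $G$ in $\HH$, which preserves initial terms. By \cite[Theorem 5]{Ka} it extends to an automorphism of $\HH$.
\end{proof}

\section{Germs of series and resummations}

It remains to understand the group $\Rr$. We begin with cases where it is trivial.

\begin{proposition}\label{none}
We have $\Rr=\{1\}$ in each of the following cases:
\begin{enumerate}
\item $\Phi$ is cyclic;
\item $k$ is perfect and not $p$-closed;
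\item the map of additive groups $k\to\varprojlim k/k^{p^n}$ is not surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) all points of a support are isolated. Case (2) follows from Proposition \ref{dual}.

For (3), suppose that $\rho\in\Rr$ and $\delta=v(\rho b-b)<\infty$. Keeping only the terms of $b$ with exponent $<\delta$ and dividing by a monomial, we may assume that $b$ has negative support and that $\ct(\rho b)=1$. Let $b_j$ be the part of $b$ with exponents $>-p^{-2j}$. We still have $\ct(\rho b_j)=1$.

For arbitrary $c_j\in k$ the series $B=\sum_{j\geq0}(c_jb_j)^{p^j}$ exists. It is congruent to the sum of its first $n$ summands modulo $\HH^{p^n}$. Hence $\ct(\rho B)\equiv\sum_{j<n}c_j^{p^j}$ modulo $k^{p^n}$, for all $n$. So the map in (3) is surjective.
\end{proof}

For the rest of this section $k$ is perfect.

For $\mu\in\R$, let $\HH_{\leq\mu}$ be the group of series with support in $(-\infty,\mu]$. The \emph{algebra of germs} is the $\R$-graded $G$-algebra
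$$\Gg=\bigoplus_{\mu\in\R}\Gg_\mu,\qquad \Gg_\mu=\HH_{\leq\mu}\Big/\bigcup_{\mu'<\mu}\HH_{\leq\mu'} .$$
The \emph{germ} $[b]_\mu\in\Gg_\mu$ of a series $b$ is the class of its part with exponents $\leq\mu$. It is non-zero exactly when $\mu\in\cs b$. It is a monomial exactly when $\mu$ is an isolated point of $\cs b$.

Let $\widehat\Gg\supset\HH$ be the ring of sums of homogeneous elements of $\Gg$ with well ordered support, and set
$$\Delta(b)=\sum_\mu[b]_\mu\in\widehat\Gg .$$
The next lemma is Berarducci's convolution formula \cite{B}.

\begin{lemma}
The map $\Delta\colon\HH\to\widehat\Gg$ is a homomorphism of $G$-algebras.
\end{lemma}

\begin{proof}
Fix $b,c$ and $\mu$. There are finitely many pairs $(\alpha_i,\beta_i)\in\cs b\times\cs c$ with sum $\mu$. For small $\eta>0$, the boxes $(\alpha_i-\eta,\alpha_i]\times(\beta_i-\eta,\beta_i]$ cut out disjoint neighborhoods of these pairs in $\cs b\times\cs c$. By compactness they contain all the pairs whose sum is $\leq\mu$ and close enough to $\mu$. Hence $[bc]_\mu=\sum_i[b]_{\alpha_i}[c]_{\beta_i}$.
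\end{proof}

Consequently each degree preserving homomorphism of $G$-algebras $\chi\colon\Gg\to G$ defines a resummation
$$\rho_\chi(b)=\sum_\mu\chi([b]_\mu).$$
All resummations arise in this way: one takes for $\chi([b]_\mu)$ the term of exponent $\mu$ of $\rho b$. We shall construct such homomorphisms step by step.

The operator $\lambda$ induces maps $\Gg_\mu\to\Gg_{\mu/p}$, with $\lambda[b]_\mu=[\lambda b]_{\mu/p}$. With $a$ running through $\{0,\dots,p-1\}^e$, we have in $\Gg$
\begin{equation}\label{lam}
\lambda(g^ph)=g\lambda(h),\qquad g=\sum_a\tau^a\lambda(\tau^{-a}g)^p,\qquad \lambda(gh)=\sum_a\lambda(\tau^{-a}g)\lambda(\tau^ah).
\end{equation}
The first formula shows that no non-zero germ is nilpotent.

Let $A$ be a graded $G$-subalgebra of $\Gg$. Denote by $N(A)$ the graded $G$-module spanned by the germs $[b]_\mu$ such that $[b]_{\mu'}\in A$ for all $\mu'<\mu$ close to $\mu$. By discarding the low terms of $b$, we obtain for such a germ a \emph{good representative}: a series of $\HH_{\leq\mu}$ whose germs at all $\mu'<\mu$ lie in $A$.

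Call $A$ \emph{stable} if $\lambda A\subset A$ and $A\subset N(A)$. The algebra $G$ is stable, and so is the union of a chain of stable algebras. Let $A$ be stable. Then:
\begin{itemize}
\item $N(A)$ is closed under $\lambda$ and under $g\mapsto g^p$.
\item The algebra $A'$ generated by $N(A)$ is stable, by (\ref{lam}) and the convolution formula.
\item If $A\neq\Gg$, then $A'\neq A$. Indeed, take a series having a germ outside $A$; the first such germ belongs to $N(A)$.
\end{itemize}

Let $(g_i)$ be homogeneous elements of $N(A)$ lifting a basis of the graded $G$-module $N(A)/A$. We can write $g_i^p=L_i(g)$, where $L_i(X)$ is the sum of an element of $A$ and a linear form with coefficients in $G$.

\begin{proposition}[Structure of the algebra of germs]\label{pbw}
The map $X_i\mapsto g_i$ induces an isomorphism
$$A[(X_i)]/(X_i^p-L_i(X))\simeq A' .$$
\end{proposition}

\begin{proof}
The left side is spanned over $A$ by the $X^I$ whose exponents are all $<p$. It suffices to show that the corresponding $g^I$ are linearly independent over $A$.

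Give $X_i$ the degree of $g_i$. Suppose that $P=\sum a_IX^I\neq0$ is such a relation, homogeneous of degree $\mu$. Fix the finitely many variables which occur, and order the $X^I$ first by $|I|$ and then lexicographically. Take $P$ with the least possible leading term $X^M$. Clearly $M\neq0$.

Choose good representatives $b_i$ of the $g_i$ and $\tilde a_I$ of the $a_I$. Set $b_i^-=\Delta(b_i)-g_i$ and
$$Q(X)=\sum_I\Delta(\tilde a_I)\,(X+b^-)^I .$$
Each homogeneous component $Q_{\mu'}$ of $Q$ belongs to $A[X]$, and involves only divisors of the $X^I$ occurring in $P$. We have $Q(g)=\Delta(\sum\tilde a_Ib^I)$, and the series $\sum\tilde a_Ib^I\in\HH_{\leq\mu}$ has germ $P(g)=0$ at $\mu$. Hence
\begin{equation}\label{near}
Q_{\mu'}(g)=0\quad\text{for all }\mu'\leq\mu\text{ close to }\mu .
\end{equation}

For $|I|=|M|$, the coefficient of $X^I$ in $Q$ is $\Delta(\tilde a_I)$. Since isolated points are dense in $\cs\tilde a_M$, one of the relations (\ref{near}) has a monomial as coefficient of $X^M$. Dividing by this monomial and starting again with the resulting relation, we may assume that $a_M=\tilde a_M=1$.

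Now the $Q_{\mu'}$ with $\mu'<\mu$ do not involve $X^M$. By minimality, they vanish identically for $\mu'$ close to $\mu$. So for $|I|=|M|$ the series $\tilde a_I$ has no non-zero germ just below the degree of $a_I$. This means that $a_I\in G$, and we may take $\tilde a_I=a_I$.

Choose $i$ with $M_i>0$ and put $I=M-\mathbf e_i$, where $\mathbf e_i$ is the $i$-th basis vector. The coefficient of $X^I$ in $Q$ is
$$\Delta(\tilde a_I)+\sum_j(I_j+1)\,a_{I+\mathbf e_j}\,b_j^- .$$
Therefore the series $\tilde a_I+\sum_j(I_j+1)a_{I+\mathbf e_j}b_j$ has no non-zero germ just below the degree of $a_I$. It follows that
$$a_I+\sum_j(I_j+1)\,a_{I+\mathbf e_j}\,g_j\in G .$$
This is a relation over $G$ between the $g_j$ modulo $A$. The coefficient of $g_i$ is $M_i$, and $0<M_i<p$. This contradicts the choice of the $g_j$.
\end{proof}

Let $\Lambda=k[\lambda]$ be the skew polynomial ring with $\lambda c=c^{1/p}\lambda$. It acts on $\Gg_0$ and on its submodule $k$. If $k$ is $p$-closed, every non-zero element of $\Lambda$ maps $k$ onto itself. The left ideals of $\Lambda$ are principal, so $k$ is then an injective $\Lambda$-module by Baer's criterion.

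\begin{theorem}[Existence of resummations]\label{exist}
Let $k$ be $p$-closed. Let $A\subset\Gg$ be stable and let $\chi\colon A\to G$ be a degree preserving homomorphism of $G$-algebras. Then $\chi$ commutes with $\lambda$. For every $\Lambda$-linear map $\psi\colon N(A)_0\to k$ which agrees with $\chi$ on $A_0$, there is a degree preserving homomorphism $\Gg\to G$ extending both $\chi$ and $\psi$.

In particular $\Rr\neq\{1\}$ if $\Phi$ is not cyclic.
\end{theorem}

\begin{proof}
The first assertion follows by applying $\chi$ to the second formula of (\ref{lam}).

Extend $\psi$ to a $G$-linear map $N(A)\to G$ which is zero in degrees $\mu\notin\Phi$. It agrees with $\chi$ on $A$. We claim that $\psi(g^p)=\psi(g)^p$ for $g$ of any degree $\mu$.
\begin{itemize}
\item For $\mu=0$, and hence for $\mu\in\Phi$, this follows from $\lambda(g^p)=g$.
\item If $p\mu\notin\Phi$, both sides vanish.
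\item If $\mu\notin\Phi$ and $m$ is a monomial of value $-p\mu$, then $\lambda(m)=0$. So $\lambda(mg^p)=0$, and $\psi(g^p)=0$.
\end{itemize}
Thus the $\psi(g_i)$ satisfy the relations of Proposition \ref{pbw}, and $\psi$ extends to a homomorphism $A'\to G$.

Since $k$ is injective, a map $\psi$ exists for every pair $(A,\chi)$. So a maximal extension to a stable subalgebra, which exists by Zorn's lemma, is defined on the whole of $\Gg$.

Finally let $\Phi$ be dense. Choose monomials $m_n$ such that the $\gamma_n=v(m_n^{p^n})$ are negative and $|\gamma_{n+1}|<|\gamma_n|/p^n$. Put $b=\sum_{n\geq1}m_n^{p^n}$ and $g=[b]_0\in N(G)_0$. The exponents $\gamma_n/p^i$, $0\leq i\leq n$, are distinct. Hence $1,g,\lambda g,\lambda^2g,\dots$ are linearly independent over $k$. By injectivity there is a map $\psi$ with $\psi(1)=\psi(g)=1$. The corresponding resummation sends $b$ to $b+1$.
\end{proof}

\subsection{Examples}

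\begin{example}
Let $k$ be a finite field. By Theorem \ref{rigid} and Proposition \ref{none}, every automorphism of $k((t^\Phi))$ is the product of a graded automorphism and a substitution. For instance $\mathrm{Aut}\,\F_p((t^\Q))=\Q_{>0}$, as in \cite{KP}. In contrast, $\overline\F_p((t^{\Z+\Z\pi}))$ has non-trivial automorphisms which fix all monomials, and each of them preserves the closures of all supports.
\end{example}

\begin{example}
Let $k$ be algebraically closed, $\Phi=\Z[1/p]$ and $\zeta=\sum_{i\geq1}t^{1-1/p^i}$. The germ $g=[\zeta/t]_0$ satisfies $\lambda g=g$. So the possible values of $\psi(g)$ are the elements $a\in\F_p$, and the orbit of $\zeta$ under $\Rr$ consists of its conjugates $\zeta+at$.
\end{example}

The second example is an instance of a general fact, which replaces the equality of the exponents of conjugate Puiseux series.

\begin{corollary}
Let $k$ be algebraically closed. A series of $k((t^\R))$ is fixed by all resummations if and only if its support has no accumulation point in $\R$. Two series which are algebraic and conjugate over $k((t))$ have supports with the same closure.
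\end{corollary}

\begin{proof}
Series whose support has no accumulation point are fixed. Otherwise let $\mu$ be the first accumulation point of $\supp b$, and put $g=[t^{-\mu}b]_0$. The class of $g$ in $N(G)_0/k$ is not zero, and $\lambda$ is injective on this module. So a generator of the annihilator of this class is zero or has at least two terms. In both cases it kills some $c\in k^*$. By injectivity there is a $\Lambda$-linear map $\psi'\colon N(G)_0/k\to k$ with $\psi'(g)=c$. The resummation given by $\psi=\ct+\psi'$ moves $b$.

Now consider the group generated by $\Rr$ and by the characters $\R/\Z\to k^*$, acting as graded automorphisms. It preserves closures of supports. Its fixed field is the completion of the perfect closure of $k((t))$, which has the same absolute Galois group as $k((t))$. So the orbit of an algebraic series is the set of all its conjugates.
\end{proof}

\section{Automorphisms and infinite sums in finite rank}

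A Hahn field of finite rank is a Hahn field of rank one, with a factor set, over a Hahn field of smaller rank. This is why we allowed factor sets and imperfect coefficients.

\begin{theorem}\label{strong}
Let $k$ be perfect, and let $\Phi\neq0$ be of finite rank with $\Phi/p\Phi$ finite. The following are equivalent.
\begin{enumerate}
\item Every automorphism of $k((t^\Phi))$ which preserves the valuation ring is strongly additive.
\item The field $k$ is not $p$-closed, or $\Phi$ has a least positive element.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k$ is not $p$-closed, (1) follows from Proposition \ref{dual}.

Assume that $\Phi$ has a least positive element $\alpha$. We argue by induction on the rank. In rank one, Theorem \ref{rigid} and Proposition \ref{none}(1) apply.

In higher rank, let $\Psi$ be the largest proper convex subgroup, and put $k'=k((t^\Psi))$. Then $k((t^\Phi))=\HH(G')$, where $G'$ is graded by $\Phi/\Psi$ and has components $k't^\gamma$. We can use the same $\tau_i$ for $k[t^\Phi]$ and for $G'$, by completing a basis of $\Psi/p\Psi$ to one of $\Phi/p\Phi$. Since $k'$ is imperfect, Theorem \ref{rigid} applied to $G'$ writes our automorphism as $g\theta_u\rho$. We examine the three factors.

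An element of $k'$ congruent to $\sum_{j<n}t^{-p^j\alpha}$ modulo $k'^{p^n}$ for all $n$ would have every $-p^j\alpha$ in its support. No such element exists, so $\rho=1$ by Proposition \ref{none}(3).

The map $\theta_u$ is also a substitution for $k[t^\Phi]$, so it is strongly additive.

The restriction of $g$ to $k'$ preserves the valuation ring of $k'$. It is strongly additive by induction, and $g(ct^\gamma)=g(c)g(t^\gamma)$ for $c\in k'$. Now a family in $k((t^\Phi))$ is summable exactly when the cosets of $\Psi$ meeting its supports form a well ordered set and its part in each coset is summable. Hence $g$ is strongly additive.

Conversely, suppose that (2) fails, and let $\Psi$ be the smallest non-zero convex subgroup. It is not cyclic, so by Theorem \ref{exist} the field $k((t^\Psi))$ has a resummation $\rho\neq1$. Since $\rho$ fixes monomials, it extends to $k((t^\Phi))$ coset by coset. The extension preserves the valuation, fixes all monomials and is not the identity. So it is not strongly additive.
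\end{proof}

\section{The uniqueness Theorem for Kaplansky embeddings}

Let $k$ be algebraically closed of characteristic $p$. Let $R$ be a complete noetherian local domain with field of representatives $k$ and field of fractions $K$. Let $\nu$ be a valuation centered at the maximal ideal, with residue field $k$ and value group $0\neq\Phi\subset\R$. The rational rank of $\Phi$ is finite, so $\Phi/p\Phi$ is finite. We take $\HH=k((t^\Phi))$.

A \emph{Kaplansky embedding} is an injective map of $k$-algebras $\iota\colon R\to k[[t^{\Phi_{\geq0}}]]$ such that $v\circ\iota=\nu$. It extends to $K$ and to its completion $\widehat K$ for $\nu$. Two embeddings are \emph{equivalent} if they differ by an automorphism of the valued field $\HH$.

As in \cite{T}, an automorphism is \emph{inner} if it is of the form
$$\sum c_\gamma t^\gamma\mapsto\sum c_\gamma u(\gamma)t^\gamma,$$
where $u$ is a homomorphism from $\Phi$ to the units of $k[[t^{\Phi_{\geq0}}]]$ and the families on the right are summable. Equivalently, it is strongly additive and fixes $k$ and $v$. Substitutions and characters $\Phi\to k^*$ give inner automorphisms.

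By Proposition \ref{Wres}, the only normalized inner automorphism is the identity. Given an inner $\sigma$, let $\sigma'$ be the product of a character and a substitution which agrees with $\sigma^{-1}$ on initial terms and on the $\tau_i$. Then $\sigma\sigma'$ is inner and normalized, so $\sigma\sigma'=1$. Thus \emph{the inner automorphisms form a group, and they are exactly the products of a character and a substitution.}

Assume that $R$ has a Kaplansky embedding. Fix an isomorphism of graded $k$-algebras $\mathrm{gr}_\nu K\simeq k[t^\Phi]$, and elements $x_1,\dots,x_e\in K$ with initial forms $\tau_1,\dots,\tau_e$. An embedding is \emph{normal} if it induces this isomorphism and sends each $x_i$ to $\tau_i$.

\begin{proposition}[Normal form]\label{normal}
Each Kaplansky embedding is carried by inner automorphisms to exactly one normal embedding.

If $\Phi\neq p\Phi$, two normal embeddings are equivalent if and only if they differ by a resummation. In that case the sets $\cs\iota(f)$, for $f\in K$ and $\iota$ normal, are invariants of the equivalence class.
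\end{proposition}

\begin{proof}
Two isomorphisms $\mathrm{gr}_\nu K\simeq k[t^\Phi]$ differ by a character. After correcting by it, the inverse of a substitution makes the embedding normal. An automorphism which carries one normal embedding to another is normalized. So it is the identity if it is inner, and it is a resummation if $\Phi\neq p\Phi$, by Theorem \ref{rigid}.
\end{proof}

The $x_i$ are $p$-independent, so that $[\widehat K:\widehat K^p]\geq p^e$. Any excess produces moduli.

\begin{proposition}\label{moduli}
If $R$ has a Kaplansky embedding and $[\widehat K:\widehat K^p]>p^e$, there are $2^{\aleph_0}$ normal embeddings no two of which differ by a resummation.
\end{proposition}

\begin{proof}
View $\widehat K$ as a subfield of $\HH$ by a normal embedding. The group $\Phi$ is dense, since otherwise $\widehat K\simeq k((t))$. The degree $[K:K^p]$ is finite, so $K\widehat K^p$ is complete and equals $\widehat K$. We can thus complete $x_1,\dots,x_e$ to a finite $p$-basis $x_1,\dots,x_e,y,\dots$ of $\widehat K$.

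This $p$-basis defines projections as in section \ref{hahn}. Those of level $p$ are linear maps of a finite dimensional space over the complete field $\widehat K^p$. So they lower values by at most some constant $C>0$. By iteration, those of level $q$ lower values by at most $Cq$.

Let $\Theta_i$ be the operators attached to the variable $y$. For $i\geq1$, $\Theta_i$ is an $\F_p$-linear combination of projections of a level $q\leq pi$. So $v(\Theta_if)\geq v(f)-Cpi$. For $\eta\in\HH$ with $v(\eta)>Cp$, the map $f\mapsto\sum_i\eta^i\Theta_i(f)$ is therefore a normal embedding. It sends $y$ to $y(1+\eta)$.

Choose $\delta_j\in\Phi\setminus\cs y$, larger than $v(y)+Cp$ and increasing to infinity. For each $S\subset\N$ we obtain a normal embedding sending $y$ to $y+\sum_{j\in S}t^{\delta_j}$. The supports of these series have distinct closures.
\end{proof}

\begin{lemma}\label{ring}
Let $\Phi\subset\R$ be of finite rational rank and not cyclic. There is a pair $(R,\nu)$ with value group $\Phi$ which has a Kaplansky embedding and satisfies $[\widehat K:\widehat K^p]>p^e$.
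\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be positive elements of $\Phi$ forming a basis of $\Q\Phi$, and let $\Phi_0$ be the group they generate. Since $\Phi/\Phi_0\subset(\Q/\Z)^r$, it is a sum of $r$ locally cyclic groups.

For each of these, take a series $z=\sum t^{\beta_j}$ as follows. The $\beta_j>0$ increase to infinity, and their classes generate an increasing sequence of cyclic subgroups exhausting that summand. The $j$-th partial sum of $z$ generates $k(t^{\Phi_0+\Z\beta_j})$ over $k(t^{\Phi_0})$, because the intermediate fields of this extension are the fields $k(t^{\Phi'})$. So $t^{\beta_j}$ is a polynomial in this partial sum. If $\beta_{j+1}$ is chosen large enough, the same polynomial in $z$ has value $\beta_j$.

We obtain in this way series $z_1,\dots,z_r$ in the closure of $k(t^\Phi)$ such that $K_0=k(t^{\Phi_0},z_1,\dots,z_r)$ has value group $\Phi$.

Let $y=\sum t^{\delta_j}$, where the $\delta_j\in\Phi_{>0}$ increase strictly to a real number $\mu\notin\Q\Phi$. Then $\Delta(y)=y+g$ with $g=[y]_\mu$. For a non-zero $P\in k[t^\Phi][Y]$ with Taylor coefficients $P_i$ we have
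$$\Delta(P(y))=\sum_iP_i(y)\,g^i .$$
The $g^i$ are not zero, and the summands have their degrees in the disjoint cosets $i\mu+\Phi$. Hence $P(y)\neq0$ and $v(P(y))\leq v(P'(y))+\mu$. So the derivation $\partial/\partial y$ of $k(t^\Phi)(y)$ is continuous, and extends to the closure $L$ of this field.

Let $R$ be the image of the power series ring in $2r+1$ variables under the map sending the variables to the $t^{\gamma_i}$, the $z_i$ and $y$. Let $\nu$ be induced by $v$. Then $\widehat K\subset L$. We can choose the $x_i$ in $K_0$. They are killed by $\partial/\partial y$, so $y\notin\widehat K^p(x_1,\dots,x_e)$.
\end{proof}

\begin{theorem}[Uniqueness of Kaplansky embeddings]\label{unique}
Let $k$ be algebraically closed of characteristic $p$, and let $0\neq\Phi\subset\R$ be of finite rational rank.
\begin{enumerate}
\item The Kaplansky embeddings of every $(R,\nu)$ with value group $\Phi$ are unique up to inner automorphisms if and only if $\Phi$ is cyclic.
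\item They are unique up to equivalence if and only if $\Phi$ is cyclic or $\Phi=p\Phi$.
\item If the semigroup $\nu(R\setminus\{0\})$ is finitely generated, the Kaplansky embeddings of $R$ are unique up to inner automorphisms.
\end{enumerate}
When uniqueness fails in {\rm(1)} or {\rm(2)}, some ring has at least $2^{\aleph_0}$ classes of embeddings.
\end{theorem}

\begin{proof}
If $\Phi$ is cyclic, we can take for $x_1$ a uniformizer, and $k(x_1)$ is dense in $K$. If the semigroup is finitely generated, then by \cite[\S4]{T} there are $y_1,\dots,y_r\in K$ whose values form a basis of $\Phi$ and such that $R\subset k[[y_1,\dots,y_r]]$, with the monomial valuation. We can take $x_i=y_i$, and again $k(x_1,\dots,x_e)$ is dense in $K$. In both cases there is only one normal embedding, and Proposition \ref{normal} gives uniqueness up to inner automorphisms.

If $\Phi=p\Phi$, condition $(A)$ holds. Any two embeddings make $\HH$ a maximal immediate extension of $K$, so they are equivalent by \cite[Theorem 5]{Ka}.

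If $\Phi$ is not cyclic, apply Proposition \ref{moduli} to the ring of Lemma \ref{ring}. By Proposition \ref{normal}, no two of the resulting embeddings differ by an inner automorphism. If $\Phi\neq p\Phi$, no two of them are equivalent.
\end{proof}

\subsection{Remarks}

\noindent
1) Assertion (3) contains the example worked out in \cite[\S4]{T}, and shows that the embeddings built there for finitely generated semigroups do not depend on the fan, up to inner automorphisms. Assertion (2) shows that noetherianity and completeness do not make the condition $\Phi=p\Phi$ superfluous.

\smallskip\noindent
2) We have compared all the Kaplansky embeddings of a ring, whichever way they are obtained. We have not used the general existence statement of \cite[\S7]{T}, and we prove nothing about local uniformization.

\smallskip\noindent
3) The finiteness of $[k:k^p]\,(\Phi:p\Phi)$ is used to have a finite $p$-basis of $\HH$ made of monomials. We do not treat fields without this property, nor mixed characteristic. For imperfect $k$, Proposition \ref{none} gives a necessary condition for the existence of non-trivial resummations. We do not know the exact condition.

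\end{document}
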